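# The transform of a shot-noise-driven infinite-server network from one likelihood ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koops, Boxma and Mandjes found the joint transform of the queue lengths and arrival rates in a feedforward network of $\cdot/G/\infty$ queues with shot-noise-driven Cox input. We prove their theorem in a few lines from the construction of a finite Poisson process. The random variable inside the transform, divided by the claimed answer, is the likelihood ratio of a thinned copy of the system, so it has mean one. The proof covers both of their dependence models at once and also identifies the exponentially tilted law of the whole system.

## 1. Known proofs and what is new

The result is Theorem 4.6 of Koops, Boxma and Mandjes [1]; we use the numbering of the arXiv version. Their proof cuts time into intervals of length $\Delta$ and lets $\Delta\downarrow0$. This is done once for tandems, once for simultaneous arrivals, and once for a lemma on exponential functionals of shot noise (their Lemma 2.1 and Appendix A).

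The shortest earlier method I know has three steps.

1. Condition on the arrival rate. Compute the conditional generating function by the marking theorem and Campbell's exponential formula [5], or by the Poisson-random-measure description of infinite-server networks [4].
2. Interchange integrals to write the resulting exponent as a sum over shots.
3. Remove the conditioning by applying the exponential formula again, now to the shots.

Cheng and Seol [3, Proposition 3.1] write out this computation for the number of arrivals. It can also be phrased through the cluster representation of shot-noise Cox processes [8]. Boxma, Kella and Mandjes [2] obtain network transforms for more general, subordinator-driven rates, by first deriving distributional results for the shot noise and then applying them to the queues. Dassios and Jang [6] analyse the arrival process using piecewise deterministic Markov processes.

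**What is new** is the proof in Section 3. It keeps step 2, as a substitution of a finite sum, and replaces steps 1 and 3 by one division of two explicit densities. It uses no discretisation, marking theorem, exponential formula, differential equation or lemma from [1].

The ingredients are classical. These are the Poisson likelihood [9, Chapter 7] and the device of reading off a transform as a normalising constant, familiar from completing the square in a Gaussian integral. Attaching a job's whole itinerary to its arrival follows [1, 4]. Exponential changes of measure for shot noise appear in [6] for pricing and in [7] for simulation, where the new measure is obtained from a known transform. Here the new measure is written down first and the transform follows. I have not found this proof of the theorem in the literature.

## 2. Model and statement

Fix $t>0$. As in [1], the network starts empty and the arrival rates start at zero.

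### Poisson lists

Let $\mu$ be a finite measure on $[0,t]\times E$, where $E$ is a space of marks. Write $|\mu|$ for its total mass, and assume that its time marginal has no atoms. A *list* is a finite sequence $\xi=(y_1,\dots,y_n)$, $n\ge0$, of points of $[0,t]\times E$ with increasing times. Define a measure on lists by

$$
\Pi_\mu(d\xi)=e^{-|\mu|}\,\mu(dy_1)\cdots\mu(dy_n). \tag{1}
$$

The $n!$ orderings of the times have equal $\mu^{\otimes n}$-mass, and ties have none. So the lists of length $n$ have $\Pi_\mu$-mass $e^{-|\mu|}|\mu|^n/n!$, and $\Pi_\mu$ is a probability law.

It is the law of a Poisson$(|\mu|)$ number of independent points with distribution $\mu/|\mu|$, sorted by time. This is the usual construction of the Poisson process with intensity $\mu$ [5, Chapter 2]. For $\mu=\lambda(u)\,du\,G(dx)$ it is a Poisson process of rate $\lambda$ with independent marks of law $G$.

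### Shots and arrivals

There are $m$ input streams. Shots occur at rate $\nu$ and have independent sizes $b\in[0,\infty)^m$ with law $F$. Put

$$
\beta(\theta)=\int e^{-\langle b,\theta\rangle}F(db).
$$

No moments of $F$ are assumed. The list $\sigma$ of shots determines the arrival rates

$$
\Lambda_i(u)=\sum_{(v,b)\in\sigma,\ v\le u} b_i\,e^{-r_i(u-v)},\qquad i=1,\dots,m. \tag{2}
$$

Given the shots, the streams are independent Poisson processes with these rates. An arrival brings one job, or a batch of bounded size. Each arrival in stream $i$ has an independent mark $x$ with law $G_i$, which records the routes and service times of its jobs. The history $(\sigma,\xi_1,\dots,\xi_m)$ of shots and arrivals therefore has law

$$
\mathbb P=\Pi_\alpha(d\sigma)\prod_{i=1}^m\Pi_{\mu_i}(d\xi_i),
\qquad
\alpha=\nu\,dv\,F(db),\quad \mu_i=\Lambda_i(u)\,du\,G_i(dx). \tag{3}
$$

### Queue lengths

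The network has finitely many nodes $a$, and $N_a(t)$ is the number of jobs at node $a$ at time $t$. No job ever waits. Hence an arrival $(u,x)$ contributes to $N_a(t)$ a number $n_a(u,x)$ that depends only on $u$ and $x$.

Fix $z_a\in[0,1]$ and $s\in[0,\infty)^m$. Other values are treated in Section 5. With $0^0=1$, put $w(u,x)=\prod_a z_a^{n_a(u,x)}$, so that

$$
z^{N(t)}:=\prod_a z_a^{N_a(t)}=\prod_{\text{arrivals }(u,x)}w(u,x). \tag{4}
$$

Finally, define

$$
f_i(u)=\int w(u,x)\,G_i(dx),\qquad
g_i(v)=s_ie^{-r_i(t-v)}+\int_v^t\bigl(1-f_i(u)\bigr)e^{-r_i(u-v)}\,du .
$$

Then $0\le f_i\le1$ and $g_i\ge0$.

**Theorem.** *Let*

$$
Z=z^{N(t)}e^{-\langle s,\Lambda(t)\rangle},\qquad
Y=\exp\Bigl(\sum_{i=1}^m\int_0^t\Lambda_i(u)\bigl(f_i(u)-1\bigr)du-\langle s,\Lambda(t)\rangle\Bigr).
$$

*Then*

$$
\mathbb E Z=\mathbb E Y=C,\qquad\text{where}\quad
C=\exp\Bigl(\nu\int_0^t\bigl(\beta(g(v))-1\bigr)dv\Bigr). \tag{5}
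$$

Routes may contain loops, and the service times within one mark may be dependent. Section 4 checks that (5) contains both formulas of [1, Theorem 4.6].

## 3. Proof

Substituting the finite sum (2) into $Y$ gives

$$
Y=\prod_{(v,b)\in\sigma}e^{-\langle b,g(v)\rangle}. \tag{6}
$$

Let $\mathbb Q$ be the probability law (3) with $\alpha$ and $\mu_i$ replaced by the thinned intensities

$$
\tilde\alpha=e^{-\langle b,g(v)\rangle}\,\alpha,\qquad \tilde\mu_i=w\,\mu_i ,
$$

where $\Lambda$ is still given by (2). By the definitions of $\beta$ and $f_i$,

$$
e^{|\alpha|-|\tilde\alpha|}=\frac1C,\qquad
|\mu_i|-|\tilde\mu_i|=\int_0^t\Lambda_i(u)\bigl(1-f_i(u)\bigr)du .
$$

Write out $\mathbb Q$ and $\mathbb P$ by (1), and compare them factor by factor using (6) and (4):

$$
\frac{d\mathbb Q}{d\mathbb P}
=\underbrace{\frac YC}_{\text{shots}}\cdot
\underbrace{\exp\Bigl(\sum_i\int_0^t\Lambda_i(u)\bigl(1-f_i(u)\bigr)du\Bigr)\,z^{N(t)}}_{\text{arrivals}}
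=\frac ZC . \tag{7}
$$

Thus $Z/C$ is the density of $\mathbb Q$ with respect to $\mathbb P$, and its shot factor $Y/C$ is the density of $\Pi_{\tilde\alpha}$ with respect to $\Pi_\alpha$. A density of one probability law with respect to another has mean one. Hence $\mathbb EZ=\mathbb EY=C$. ∎

The choice of $\mathbb Q$ requires no advance knowledge of the answer. Thinning the arrivals by $w$ produces the wanted factor $z^{N(t)}$ and an unwanted exponential. That exponential and the missing factor $e^{-\langle s,\Lambda(t)\rangle}$ are both products over shots, so one thinning of the shots removes the first and supplies the second.

## 4. The statement of Koops, Boxma and Mandjes

Theorem 4.6 of [1] gives the transform for two models of parallel tandems. It also asserts that a feedforward network decomposes into such tandems. We check each part.

Take $d$ tandems, where tandem $i$ has nodes $i1,\dots,iS_i$ with service times $J_{i1},\dots,J_{iS_i}$. For a job entering tandem $i$ at time $u$, let $L_i(u)$ be its position at time $t$:

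$$
L_i(u)=j\quad\text{if}\quad \sum_{k<j}J_{ik}\le t-u<\sum_{k\le j}J_{ik}.
$$

Set $L_i(u)=S_i+1$ if the job has left, and put $z_{i,S_i+1}=1$.

**Model (M1): simultaneous shots.** Take $m=d$. Stream $i$ feeds tandem $i$, and its mark is $(J_{ij})_j$. Then $w=z_{i,L_i(u)}$, so

$$
f_i(u)=p_i(u)+\sum_{j=1}^{S_i}z_{ij}\,p_{ij}(u),
$$

where $p_{ij}(u)=\mathbb P(L_i(u)=j)$ and $p_i(u)=\mathbb P(L_i(u)=S_i+1)$. This is the function $f_i(u,z)$ of [1]. Moreover,

$$
g_i(v)=s_ie^{-r_i(t-v)}-e^{r_iv}\int_v^t\bigl(f_i(u)-1\bigr)e^{-r_iu}\,du
$$

is the $i$-th component of their $g(s,v)$. So (5) is their pair of equalities for (M1).

**Model (M2): simultaneous arrivals.** Take $m=1$. Each arrival brings one job to every tandem, and its mark is the whole array $(J_{ij})_{i,j}$. Then $w=\prod_i z_{i,L_i(u)}$, so

$$
f(u)=\sum_{\ell_1=1}^{S_1+1}\cdots\sum_{\ell_d=1}^{S_d+1}
\mathbb P\bigl(L_1(u)=\ell_1,\dots,L_d(u)=\ell_d\bigr)\prod_{i=1}^d z_{i\ell_i}.
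$$

This is their $f(u,z)$, and (5) is their pair of equalities for (M2).

We have corrected two misprints in the arXiv version of [1]. The left side of the (M1) formula has $s$ for $s_i$. The summation range defining $f$ is also misprinted, and the range above agrees with their Example 4.3. Their use of strict inequalities to define positions affects at most countably many $u$, and hence no integral.

**Decomposition into tandems.** A finite acyclic network has finitely many routes. Suppose first that jobs arrive singly, and that a job of stream $i$ takes route $\pi$ with probability $q_{i\pi}$.

Give each pair $(i,\pi)$ a private copy of the nodes along $\pi$. Since no job waits, this changes no job's timing. The count at an original node is the sum of the counts at its copies. The original transform is therefore recovered by giving all copies of node $a$ the same variable $z_a$.

Write $\mu_i=\sum_\pi\mu_{i\pi}$, where $\mu_{i\pi}$ is the restriction of $\mu_i$ to marks with route $\pi$. Identify a list with its sublists, one for each route. Grouping the factors of (1) by route gives

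$$
\Pi_{\mu_i}=\bigotimes_\pi\Pi_{\mu_{i\pi}}.
$$

So, given the shots, the tandems receive independent Poisson inputs with rates $q_{i\pi}\Lambda_i$. These rates are shot-noise processes with simultaneous shots $q_{i\pi}b_i$ and decay rates $r_i$. This is (M1).

If a single stream brings several jobs at once, use one tandem for each pair consisting of a position in the batch and a route. At each arrival, give every unused tandem a dummy job with zero service times, which is never counted. This is (M2), with a joint law for the array of service times. ∎

## 5. Two complements

### The tilted system

Identity (7) says more than (5): reweighting $\mathbb P$ by $Z$ gives a system of the same kind, with time-dependent parameters. Under $Z\,d\mathbb P/\mathbb EZ$:

- shots occur at rate $\nu\beta(g(v))$, with size law $e^{-\langle b,g(v)\rangle}F(db)/\beta(g(v))$;
- stream $i$ has rate $f_i(u)\Lambda_i(u)$, with mark law $w(u,x)G_i(dx)/f_i(u)$ wherever $f_i(u)>0$.

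For $z=0$ and $s=0$, this is the law of the entire history conditioned on the network being empty at time $t$.

### Other values of the arguments

The range $z_a\in[0,1]$, $s_i\ge0$ already determines the joint law of $(N(t),\Lambda(t))$. In fact, (5) holds for all complex $z$ and $s$ such that $\mathbb E|Z|<\infty$.

First let $z_a\ge0$ and let $s$ be real. The measures $\tilde\mu_i$ are finite because $w$ is bounded. For fixed shots, the arrival factor $Z/Y$ in (7) is therefore a probability density, and so $\mathbb EY=\mathbb EZ<\infty$. By (6), the histories with exactly one shot contribute $e^{-\nu t}|\tilde\alpha|$ to $\mathbb EY$. Hence $\tilde\alpha$ is finite, and Section 3 applies unchanged.

For complex arguments, $|w|$ and $|e^{-\langle b,g(v)\rangle}|$ are at most their values at $(|z|,\operatorname{Re}s)$. By the real case, $\tilde\alpha$ and $\tilde\mu_i$ are complex measures of finite variation. Formula (1) still has total mass one for such measures, with $|\mu|$ read as $\mu([0,t]\times E)$, and (7) remains valid. Integrating (7) over the arrivals and then over the shots gives (5).

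## 6. Comparison

Compared with [1], the proof removes all three passages to the limit, the shot-noise lemma, and the separate analyses of (M1) and (M2). The transform is also obtained without first decomposing the network.

The gain over the three-step method of Section 1 is smaller. That method is also short once the marking theorem and the exponential formula are granted. Both proofs ultimately rest on the normalisation of the Poisson law, of which the finite exponential formula is a quick consequence. The difference is that the three-step method evaluates two nested expectations, passing through $\mathbb EY$, whereas here both equalities are read from the single pathwise identity (7), with only (1) as input. The argument needs finitely many shots in $[0,t]$, as in [1], and makes no claim about the infinite-activity inputs allowed in [2].
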